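\documentclass[oneside,letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\iMaslov}{\mathrm i_{\mathrm{Maslov}}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\gfrak}{{\mathfrak g}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[An Elementary Proof of the Generalized Index Theorem]%
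{An Elementary Proof of the Generalized Index Theorem
for Symplectic Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the generalized index theorem of Piccione and Tausk
\cite{PT}, which computes the index of a restricted index form from the Maslov
indices of a symplectic differential system and of its reduction along a
distribution. The proof uses broken solutions, the Poincar\'e inequality and
linear algebra. It needs no Fredholm theory, no spectral flow and no
perturbation of the system.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classical proof of the Morse index theorem (see \cite[\S15]{Milnor}) cuts a
Riemannian geodesic into short arcs. The index form $I$ is positive definite on
the fields that vanish at the division points, so its index can be computed on
the finite dimensional space of broken Jacobi fields. For an indefinite metric
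this positivity fails, however short the arcs are, and the index of $I$ is
infinite. Moreover, conjugate points may accumulate, and their number has to be
replaced by the {\em Maslov index}, as was done by Helfer \cite{Helfer}.

A finite index is recovered by restricting $I$. After the stationary Lorentzian
case was treated in \cite{GMPT}, Piccione and Tausk \cite{topology} associated
two spaces to a distribution $\Dcal$ along the geodesic: the space
$\Scal_\Dcal$ of sections of $\Dcal$ vanishing at the endpoints, and the space
$\Kcal_\Dcal$ of fields that satisfy the Jacobi equation in the directions of
$\Dcal$. For a maximal negative $\Dcal$, they expressed the Maslov index through
the index of $I$ on $\Kcal_\Dcal$ and its coindex on $\Scal_\Dcal$. The main
theorem of their subsequent paper \cite[Theorem~3.2]{PT} allows any $\Dcal$ on
which the metric has full index. In the language of symplectic differential
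systems, recalled below, it reads:
\[n_-\big(I\vert_{\Kcal_\Dcal}\big)=\iMaslov(X,\ell_0)-\iMaslov(X_\red)
+n_-\big(B(a)^{-1}\vert_P\big).\]
This formula is the basis of their Morse relations for geodesics in manifolds of
G\"odel type.

The proof in \cite{PT} applies the theorem of \cite{topology} twice, and combines
the results by means of a splitting obtained from Fredholm theory. Most of the
work lies in \cite{topology}. There the system is brought to Morse--Sturm form
and perturbed so as to have finitely many focal instants. The index is then
followed along a family of infinite dimensional spaces $\Kcal_\Dcal(t)$, which may
have singularities, and two kinds of jumps are analyzed separately. Later
treatments of the semi-Riemannian index theorem \cite{GPP,MPP,PPT,Zhu} use the
spectral flow of paths of Fredholm forms; in \cite{GPP,Zhu} degenerate endpoints
are covered as well. To reach $\Kcal_\Dcal$ by this route one also needs the
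theory of relative indices and commensurable subspaces (see
\cite[Section~2]{PPT}).

The purpose of this paper is to show that the classical method of broken
solutions suffices. Let $\Scal^0$ be the space of sections of $\Dcal$ that vanish
at the nodes of a fine partition, and let $\Ecal$ be its $I$-orthogonal
complement. We split $\Ecal$ orthogonally in two ways:
\begin{align*}
\Ecal&=\{\text{broken solutions of $X$}\}\oplus\{\text{a positive subspace}\}\\
&=\{\text{broken solutions of $X_\red$}\}\oplus\Kcal_\Dcal.
\end{align*}
The index on $\Kcal_\Dcal$ is thus the difference of the indices of two finite
symmetric matrices. Each of these is a Maslov index plus an explicit constant, by
a computation in which $\Dcal$ plays no role. The space $\Kcal_\Dcal$ is never
deformed, and no assumption is made on the focal instants in $\left]a,b\right[$.
No earlier index theorem is used; the one in \cite{topology}, with fixed final
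endpoint, comes out of the same argument (Remark~\ref{rem:old}). Beyond textbook
facts, we take from the literature only the description of the Maslov index in a
coordinate chart.

Our contribution is the double splitting of $\Ecal$; the tools are not new. That
a Maslov index can be read from a finite dimensional generating form is known from
the work of Viterbo \cite{Viterbo} and of Robbin and Salamon \cite{RS}, and
Proposition~\ref{thm:discrete} is a version of this principle. In its proof we
free the final endpoint and add a boundary term, a device used in infinite
dimensions in \cite{topology} (compare also \cite{Duis}).
Lemma~\ref{thm:linalg} is a case of a classical formula used in \cite{BTZ}; see
\cite[formula~(1)]{Vitorio}. Lemma~\ref{thm:positive} combines Finsler's argument
\cite{Finsler} with the choice of test function known as $T$-coercivity
\cite{BCZ}. All three statements are proved here in full.

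Section~\ref{sec:sds} contains the definitions and their first consequences.
Broken solutions are studied in Section~\ref{sec:broken}, and the index theorem is
proved in Section~\ref{sec:index}. Section~\ref{sec:geo} translates the results
for geodesics.

\section{Symplectic Differential Systems}\label{sec:sds}

We identify a symmetric bilinear form $Q$ on a real vector space with the
associated quadratic form, and with the associated linear map into the dual space.
The {\em index\/} $n_-(Q)$ is the supremum of the dimensions of its negative
definite subspaces, and the {\em coindex\/} is $n_+(Q)=n_-(-Q)$. Three standard
facts will be used freely.
\begin{itemize}
\item The index is additive on orthogonal direct sums. This holds in any
dimension, since a finite dimensional subspace of the sum lies in a sum of finite
dimensional subspaces of the summands.
\item If $Q$ is nondegenerate on a finite dimensional subspace $U$, then the whole
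space is $U\oplus U^\perp$.
\item In finite dimensions the nondegenerate forms make up an open set, on which
the index is locally constant.
\end{itemize}

\begin{lem}\label{thm:linalg}
If $Q$ is a nondegenerate symmetric bilinear form on a finite dimensional space
$W$, then for every subspace $U\subset W$:
\[n_-(Q\vert_U)-n_+(Q\vert_{U^\perp})=n_-(Q)-\dim U^\perp.\]
\end{lem}
\begin{proof}
Take a negative definite subspace of $U$ of dimension $n_-(Q\vert_U)$ and a
negative semidefinite subspace of $U^\perp$ of dimension
$\dim U^\perp-n_+(Q\vert_{U^\perp})$. They are orthogonal and the first is
definite, so their sum is direct and negative semidefinite. Its dimension is
therefore at most $\dim W-n_+(Q)=n_-(Q)$. This gives the first of the inequalities
\begin{align*}
n_-(Q\vert_U)+\dim U^\perp-n_+(Q\vert_{U^\perp})&\le n_-(Q),\\
n_+(Q\vert_{U^\perp})+\dim U-n_-(Q\vert_U)&\le n_+(Q),
\end{align*}
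and the second follows on replacing $(Q,U)$ by $(-Q,U^\perp)$. The left sides add
up to $\dim W$, and so do the right sides. Hence both are equalities.
\end{proof}

The definitions that follow are those of \cite[Section~2]{PT}. The space
$\R^n\oplus{\R^n}^*$ carries the symplectic form
$\omega\big((x,\alpha),(y,\beta)\big)=\beta(x)-\alpha(y)$. Each of its Lagrangian
subspaces can be written as
\begin{equation}\label{eq:ell0}
\ell_0=\big\{(x,\alpha):x\in P,\ \alpha\vert_P+S(x,\cdot)=0\big\}
\end{equation}
for a unique subspace $P\subset\R^n$ and a unique symmetric bilinear form $S$ on
$P$. The choice $P=\{0\}$ gives $L_0=\{0\}\oplus{\R^n}^*$.

\begin{defin}
A {\em symplectic differential system\/} $X$ in $\R^n$ is a system
\begin{equation}\label{eq:sds}
v'=Av+B\alpha,\qquad\alpha'=Cv-A^*\alpha
\end{equation}
for $(v,\alpha):[a,b]\to\R^n\oplus{\R^n}^*$ with smooth coefficients, where $B(t)$
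and $C(t)$ are symmetric and $B(t)$ is invertible. We write $g=B^{-1}$; the
constant $k=n_-\big(g(t)\big)$ is the {\em index\/} of $X$. A Lagrangian
\eqref{eq:ell0} determines the {\em initial condition\/}
$\big(v(a),\alpha(a)\big)\in\ell_0$, which is called {\em nondegenerate\/} if
$g(a)\vert_P$ is nondegenerate.
\end{defin}

For absolutely continuous maps $v,w$ into $\R^n$ we put:
\[\alpha_v=g(v'-Av),\qquad
\Lcal(v,w)=B(\alpha_v,\alpha_w)+C(v,w)=\alpha_v(w'-Aw)+C(v,w).\]
We call $v$ a {\em solution of $X$\/} if $(v,\alpha_v)$ solves \eqref{eq:sds}, and
a {\em solution of $(X,\ell_0)$\/} if the initial condition holds too. If $v$ is a
solution of $X$, the second equation in \eqref{eq:sds} gives, for every $w$:
\begin{equation}\label{eq:Green}
\big(\alpha_v(w)\big)'=\Lcal(v,w).
\end{equation}
For $t\in\left]a,b\right]$ and $v,w\in H^1([a,t],\R^n)$ with $v(a),w(a)\in P$, let
\[I_t(v,w)=\int_a^t\Lcal(v,w)\,\dd s-S\big(v(a),w(a)\big).\]
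The {\em index form\/} $I$ of $(X,\ell_0)$ is the restriction of $I_b$ to
\[\Hcal=\big\{v\in H^1([a,b],\R^n):v(a)\in P,\ v(b)=0\big\}.\]
The flow of \eqref{eq:sds} preserves $\omega$, so
\[\ell(t)=\big\{\big(v(t),\alpha_v(t)\big):v\text{ is a solution of }(X,\ell_0)\big\}\]
is a smooth curve of Lagrangians. An instant $t\in\left]a,b\right]$ is
{\em focal\/} if $\ell(t)\cap L_0\ne\{0\}$, that is, if a nonzero solution of
$(X,\ell_0)$ vanishes at $t$.

A continuous curve $l$ of Lagrangians with endpoints transverse to $L_0$ has a
{\em Maslov index\/} $\mu_{L_0}(l)$, an integer which is additive under
concatenation and invariant under homotopies with fixed endpoints. It is computed
as follows. For a symmetric bilinear form $T$ on $\R^n$ set:
\[L_T=\big\{(x,Tx):x\in\R^n\big\},\qquad q_T(x,\alpha)=\alpha(x)-T(x,x).\]
Every Lagrangian is transverse to some $L_T$: in the notation \eqref{eq:ell0}, take
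$T\vert_P+S$ positive definite. We may therefore choose a partition
$s_0<\dots<s_m$ of the domain of $l$ and forms $T_i$ such that $l$ is transverse to
$L_{T_i}$ on $[s_{i-1},s_i]$. Then:
\begin{equation}\label{eq:Maslov}
\mu_{L_0}(l)=\sum_{i=1}^m\Big[n_+\big(q_{T_i}\vert_{l(s_i)}\big)
-n_+\big(q_{T_i}\vert_{l(s_{i-1})}\big)\Big].
\end{equation}

\begin{rem}
Formula \eqref{eq:Maslov} may be taken as the definition of $\mu_{L_0}$; let us
check that it agrees with the homological definition used in \cite{PT}. A
Lagrangian $L$ transverse to $L_T$ is the graph of a map $R:L_0\to L_T$, and the
usual chart sends $L$ to the form $\omega(R\,\cdot,\cdot)$ on $L_0$. The isomorphism
$L\ni(x,\alpha)\mapsto(0,\alpha-Tx)\in L_0$ identifies this form with
$q_T\vert_L$; its kernel is $L\cap L_0$. So for $m=1$, \eqref{eq:Maslov} is the
standard fact that the Maslov index of a curve contained in one chart is the
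increment of the coindex (\cite[Proposition~4.3.1]{MPT},
\cite[Subsection~3.1]{topology}). The general case follows by additivity if all the
$l(s_i)$ are transverse to $L_0$.

If some $L=l(s_i)$ is not, identify ${\R^n}^*$ with $\R^n$ and let
$L^\tau=\{(x-\tau\alpha,\alpha):(x,\alpha)\in L\}$. For $T=T_i$ or $T_{i+1}$,
consider the forms $q_T(x-\tau\alpha,\alpha)$ on $L$. Their derivative at $\tau=0$
is $-\vert\alpha\vert^2$ on the kernel $L\cap L_0$, so the zero eigenvalues become
negative. For small $\tau>0$, then, $L^\tau$ is transverse to $L_0$ and
$n_+(q_T\vert_{L^\tau})=n_+(q_T\vert_L)$. Insert in $l$ the path from $L$ to
$L^\tau$ and back, and use $L^\tau$ as the division point. Neither side of
\eqref{eq:Maslov} changes, and we are in the previous case.
\end{rem}

\begin{defin}
Suppose that the initial condition is nondegenerate and that $b$ is not focal. We
set $\iMaslov(X,\ell_0)=\mu_{L_0}\big(\ell\vert_{[a+\varepsilon,b]}\big)$, where
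$\left]a,a+\varepsilon\right]$ contains no focal instant. (The existence of such an
$\varepsilon>0$ is shown in the proof of Proposition~\ref{thm:discrete}.) When
$\ell_0=L_0$ we write $\iMaslov(X)$, and focal instants are called
{\em conjugate}.
\end{defin}

Now let $\Dcal$ be a {\em smooth family of subspaces\/} of $\R^n$: this means that
$\Dcal_t$ has a basis $Y_1(t),\dots,Y_r(t)$ depending smoothly on $t\in[a,b]$. We
fix such a frame. A {\em section\/} of $\Dcal$ is a map $w$ with $w(t)\in\Dcal_t$
for all $t$. We say that $v$ is a {\em solution of $X$ along $\Dcal$\/} if, for
each absolutely continuous section $w$, the function $\alpha_v(w)$ is absolutely
continuous and satisfies \eqref{eq:Green}. Define:
\begin{align*}
\Kcal_\Dcal&=\big\{v\in\Hcal:v\text{ is a solution of $X$ along }\Dcal\big\},\\
\Scal_\Dcal&=\big\{v\in\Hcal:v\text{ is a section of $\Dcal$ and }v(a)=0\big\}.
\end{align*}

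\begin{defin}
Suppose that $g(t)$ is nondegenerate on $\Dcal_t$ for all $t$, and consider the
matrices $\mathfrak B_{ij}=g(Y_i,Y_j)$, $\mathcal A_{ij}=\alpha_{Y_j}(Y_i)$ and
$\mathcal C_{ij}=\Lcal(Y_i,Y_j)$. The {\em reduced system\/} $X_\red$ is the
symplectic differential system in $\R^r$ with coefficients
\[A_\red=-\mathfrak B^{-1}\mathcal A,\qquad B_\red=\mathfrak B^{-1},\qquad
C_\red=\mathcal C-\mathcal A^*\mathfrak B^{-1}\mathcal A.\]
It is always taken with the initial Lagrangian $\{0\}\oplus{\R^r}^*$, and the
objects associated with it carry the subscript ``red''.
\end{defin}

The following two observations are implicit in these definitions (compare
\cite[Section~2]{PT}).

\begin{lem}\label{thm:KS}
The space $\Kcal_\Dcal$ is the $I$-orthogonal complement of $\Scal_\Dcal$ in
$\Hcal$. When $X_\red$ is defined, the isomorphism
$\lambda:\Hcal_\red\to\Scal_\Dcal$, $\lambda(f)=\sum_if_iY_i$, carries $I_\red$ to
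$I\vert_{\Scal_\Dcal}$.
\end{lem}
\begin{proof}
For a scalar function $f$ we have:
\begin{equation}\label{eq:Leibniz}
\Lcal(v,fY_i)=f\Lcal(v,Y_i)+f'\alpha_v(Y_i).
\end{equation}
Thus $v\in\Hcal$ is orthogonal to $\Scal_\Dcal$ iff the right side has integral
zero for all $i$ and all $f\in H^1_0([a,b])$. By the du Bois-Reymond lemma, this
means that each $\alpha_v(Y_i)$ is absolutely continuous with derivative
$\Lcal(v,Y_i)$. By \eqref{eq:Leibniz} and the product rule, this holds for all the
$Y_i$ iff it holds for all absolutely continuous sections, that is, iff
$v\in\Kcal_\Dcal$. For $f\in\Hcal_\red$, expanding both arguments by
\eqref{eq:Leibniz} and completing the square gives:
\begin{align*}
\Lcal(\lambda f,\lambda f)&=\mathfrak B(f',f')+2(\mathcal Af)(f')+\mathcal C(f,f)\\
&=\mathfrak B(f'-A_\red f,f'-A_\red f)+C_\red(f,f)=\Lcal_\red(f,f).\qedhere
\end{align*}
\end{proof}

\section{Broken Solutions}\label{sec:broken}

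In this section $X$ is any symplectic differential system of index $k$, and
$\ell_0$ is given by \eqref{eq:ell0}. No family $\Dcal$ is involved.

\begin{lem}\label{thm:short}
There is $\delta>0$ with the following property. If $[s,s+h]\subset[a,b]$,
$0<h\le\delta$ and $x,y\in\R^n$, then exactly one solution $v$ of $X$ has $v(s)=x$
and $v(s+h)=y$. The pair $(v,\alpha_v)$ depends continuously on $(s,h,x,y)$ and,
uniformly in $s$:
\begin{equation}\label{eq:short}
h\int_s^{s+h}\Lcal(v,v)\,\dd t=g(s)(y-x,y-x)+O(h)\big(\vert x\vert^2+\vert y\vert^2\big).
\end{equation}
\end{lem}
\begin{proof}
The Taylor expansion of the flow of \eqref{eq:sds} from $s$ to $s+h$ gives:
\begin{align*}
v(s+h)&=\big(\Id+O(h)\big)v(s)+h\big(B(s)+O(h)\big)\alpha_v(s),\\
\alpha_v(s+h)&=O(h)v(s)+\big(\Id+O(h)\big)\alpha_v(s).
\end{align*}
Since $B$ is invertible, for small $h$ the first equation determines $\alpha_v(s)$
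uniquely and continuously from the data. Both $h\alpha_v(s)$ and $h\alpha_v(s+h)$
then equal $g(s)(y-x)+O(h)(\vert x\vert+\vert y\vert)$. By \eqref{eq:Green} the
integral is $\alpha_v(s+h)y-\alpha_v(s)x$, and \eqref{eq:short} follows.
\end{proof}

Fix an integer $N\ge(b-a)/\delta$. For $t\in\left]a,b\right]$, divide $[a,t]$ by the
nodes $t_j=a+jh$, where $h=(t-a)/N$ and $0\le j\le N$. A {\em broken solution\/} on
$[a,t]$ is a continuous map $v$ with $v(a)\in P$ that solves $X$ on each
$[t_{j-1},t_j]$. By Lemma~\ref{thm:short}, the values $x_j=v(t_j)$ identify the
broken solutions on $[a,t]$ with
\[W=\big\{(x_0,\dots,x_N):x_0\in P,\ x_1,\dots,x_N\in\R^n\big\},\]
and $t\mapsto I_t$ becomes a continuous curve of forms on this fixed space. If $v$
is a broken solution and $w\in H^1([a,t],\R^n)$ has $w(a)\in P$, integration of
\eqref{eq:Green} yields:
\begin{equation}\label{eq:jumps}
\begin{split}
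I_t(v,w)=\alpha_v(t)w(t)&+\sum_{j=1}^{N-1}\big(\alpha_v(t_j^-)-\alpha_v(t_j^+)\big)w(t_j)\\
&-\Big(\alpha_v(a)w(a)+S\big(v(a),w(a)\big)\Big).
\end{split}
\end{equation}

Taking $t=b$, let $\Vcal\subset\Hcal$ be the space of broken solutions that vanish
at $b$, and let $\Hcal^0\subset\Hcal$ be the space of maps that vanish at all the
nodes $t_0,\dots,t_N$. By Lemma~\ref{thm:short} and \eqref{eq:jumps} we have an
$I$-orthogonal decomposition:
\begin{equation}\label{eq:split}
\Hcal=\Vcal\oplus\Hcal^0.
\end{equation}

\begin{prop}\label{thm:discrete}
If the initial condition is nondegenerate and $b$ is not focal, then
$I\vert_\Vcal$ is nondegenerate and
\[n_-\big(I\vert_\Vcal\big)=\iMaslov(X,\ell_0)+(N-1)k+n_-\big(g(a)\vert_P\big).\]
\end{prop}
\begin{proof}
Let $U\subset W$ be the subspace $x_N=0$, so that $I\vert_\Vcal$ is identified with
$I_b\vert_U$. By \eqref{eq:jumps}, a broken solution $v$ is $I_t$-orthogonal to $U$
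iff $\alpha_v$ has no jumps and the initial condition holds. So the
$I_t$-orthogonal complement $U_t^\perp$ of $U$ in $W$ is the $n$-dimensional space
of solutions of $(X,\ell_0)$. In particular, $I_t\vert_U$ is degenerate exactly
when $t$ is focal.

We first compute $n_-(I_t\vert_U)$ for $t$ near $a$. By \eqref{eq:short}, as
$t\to a$ the form $hI_t$ tends to
\[G=\sum_{j=1}^Ng(a)(d_j,d_j),\qquad d_j=x_j-x_{j-1}.\]
As a form in $d\in(\R^n)^N$, $G$ is nondegenerate of index $Nk$. On the diagonal it
equals $Ng(a)$. The orthogonal complement of the diagonal is
$Z=\{d:\sum_jd_j=0\}$, so $G\vert_Z$ is nondegenerate of index $(N-1)k$. The map
$x\mapsto d$ takes $U$ isomorphically onto
\[\big\{d:\textstyle\sum_jd_j\in P\big\}=Z\oplus\big\{(p,\dots,p):p\in P\big\}.\]
Since $g(a)\vert_P$ is nondegenerate, so is $G\vert_U$. Hence, for small
$\varepsilon>0$, there are no focal instants in $\left]a,a+\varepsilon\right]$ and
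\begin{equation}\label{eq:start}
n_-\big(I_{a+\varepsilon}\vert_U\big)=n_-(G\vert_U)=(N-1)k+n_-\big(g(a)\vert_P\big).
\end{equation}

Next, let $J\subset\left]a,b\right]$ be an interval on which $\ell$ is transverse
to some $L_T$. For $t\in J$ consider the following form on $W$:
\[Q_t(v,w)=I_t(v,w)-T\big(v(t),w(t)\big).\]
It agrees with $I_t$ when one argument lies in $U$, so the $Q_t$-orthogonal
complement of $U$ is again $U_t^\perp$. For $v\in U_t^\perp$ and $w\in W$, formula
\eqref{eq:jumps} gives:
\[Q_t(v,w)=\big(\alpha_v(t)-Tv(t)\big)w(t).\]
Thus the isomorphism $U_t^\perp\ni v\mapsto\big(v(t),\alpha_v(t)\big)\in\ell(t)$
carries $Q_t$ to $q_T$. It also carries the kernel of $Q_t$ in $W$, which lies in
$U_t^\perp$, onto $\ell(t)\cap L_T=\{0\}$. So $Q_t$ is nondegenerate throughout $J$,
and its index is constant. By Lemma~\ref{thm:linalg},
\[n_-\big(I_t\vert_U\big)-n_+\big(q_T\vert_{\ell(t)}\big)=n_-(Q_t)-n\]
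is constant on $J$. Partition $[a+\varepsilon,b]$ into such intervals and add the
increments. By \eqref{eq:Maslov} we get
\[n_-\big(I_b\vert_U\big)-n_-\big(I_{a+\varepsilon}\vert_U\big)=\iMaslov(X,\ell_0),\]
and \eqref{eq:start} completes the proof.
\end{proof}

\section{The Index Theorem}\label{sec:index}

The following data are fixed in this section:
\begin{itemize}
\item a symplectic differential system $X$ of index $k$ and a Lagrangian $\ell_0$;
\item a smooth family $\Dcal$, with frame $(Y_i)_{i=1}^r$, such that
$g(t)\vert_{\Dcal_t}$ has index $k$ for all $t$.
\end{itemize}
Each $\Dcal_t$ contains a maximal negative subspace for $g(t)$, so $g(t)$ is
positive definite on the $g(t)$-orthogonal complement of $\Dcal_t$. In particular
$g(t)\vert_{\Dcal_t}$ is nondegenerate. Hence $X_\red$ is defined, and its index is
also $k$.

Take $N$ so large that Section~\ref{sec:broken} applies to both $X$ and $X_\red$.
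With $\perp$ denoting the $I$-orthogonal complement in $\Hcal$, set:
\[\Scal^0=\Scal_\Dcal\cap\Hcal^0=\lambda(\Hcal^0_\red),\qquad
\Vcal_\Dcal=\lambda(\Vcal_\red),\qquad\Ecal=(\Scal^0)^\perp.\]
We record three consequences of \eqref{eq:split} and Lemma~\ref{thm:KS}:
\begin{enumerate}
\item\label{itm:1} $\Vcal\subset\Ecal$, because $\Scal^0\subset\Hcal^0$;
\item\label{itm:2} $\Scal_\Dcal=\Vcal_\Dcal\oplus\Scal^0$ orthogonally, by
\eqref{eq:split} for $X_\red$; in particular $\Vcal_\Dcal\subset\Ecal$;
\item\label{itm:3} $\Kcal_\Dcal=\Scal_\Dcal^\perp=\Ecal\cap\Vcal_\Dcal^\perp$.
\end{enumerate}

The next lemma replaces the positivity of $I$ on $\Hcal^0$ in the Riemannian
theory.

\begin{lem}\label{thm:positive}
If $N$ is large enough, then $I$ is positive definite on $\Ecal\cap\Hcal^0$.
\end{lem}
\begin{proof}
For $\kappa>0$ define a smooth curve $\sigma$ of endomorphisms of $\R^n$ by
\[\sigma x=x+\kappa\sum_ig(Y_i,x)Y_i,\qquad\text{so that}\quad
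g(x,\sigma x)=g(x,x)+\kappa\sum_ig(Y_i,x)^2.\]
On the compact set of pairs $(t,x)$ with $\vert x\vert=1$ and $g(t)(x,x)\le0$, the
last sum does not vanish, since such an $x$ is not $g(t)$-orthogonal to $\Dcal_t$.
We can therefore fix $\kappa$ and $c>0$ with $g(x,\sigma x)\ge2c\vert x\vert^2$ for
all $t$ and $x$. Then there is a constant $c_1$, independent of $v$ and $N$, such
that
\[\Lcal(v,\sigma v)=g(v',\sigma v')+O\big(\vert v\vert\,\vert v'\vert+\vert v\vert^2\big)
\ge c\vert v'\vert^2-c_1\vert v\vert^2.\]
Let $v\in\Ecal\cap\Hcal^0$ be nonzero, and let $h=(b-a)/N$. Since $v$ vanishes at
the nodes, the Poincar\'e inequality on each subinterval gives
$\int_a^b\vert v\vert^2\le h^2\int_a^b\vert v'\vert^2$. Moreover, $\sigma v-v$ is a
section of $\Dcal$ vanishing at the nodes; it lies in $\Scal^0$, so it is
$I$-orthogonal to $v$. Therefore
\[I(v,v)=I(v,\sigma v)\ge(c-c_1h^2)\int_a^b\vert v'\vert^2\,\dd t,\]
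which is positive as soon as $c_1h^2<c$.
\end{proof}

\begin{teo}[generalized index theorem, {\cite[Theorem~3.2]{PT}}]\label{thm:main}
Let $X$ be a symplectic differential system on $[a,b]$, let $\ell_0$ define a
nondegenerate initial condition, and let $\Dcal$ be a smooth family of subspaces
such that the index of $B(t)^{-1}\vert_{\Dcal_t}$ equals the index of $X$ for all
$t$. Assume that $b$ is not focal for $(X,\ell_0)$ and not conjugate for $X_\red$.
Then:
\[n_-\big(I\vert_{\Kcal_\Dcal}\big)=\iMaslov(X,\ell_0)-\iMaslov(X_\red)
+n_-\big(B(a)^{-1}\vert_P\big).\]
\end{teo}
\begin{proof}
Choose $N$ as in Lemma~\ref{thm:positive}. We have two $I$-orthogonal
decompositions:
\[\Ecal=\Vcal\oplus(\Ecal\cap\Hcal^0),\qquad\Ecal=\Vcal_\Dcal\oplus\Kcal_\Dcal.\]
The first follows from \eqref{eq:split} and item~\eqref{itm:1}. The second follows
from items~\eqref{itm:2} and~\eqref{itm:3}, because $\Vcal_\Dcal$ is finite
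dimensional and $I\vert_{\Vcal_\Dcal}\cong I_\red\vert_{\Vcal_\red}$ is
nondegenerate, by Proposition~\ref{thm:discrete} for $X_\red$. As $I$ is positive
definite on $\Ecal\cap\Hcal^0$, computing $n_-(I\vert_\Ecal)$ in both ways gives:
\[n_-\big(I\vert_\Vcal\big)=n_-\big(I\vert_{\Vcal_\Dcal}\big)
+n_-\big(I\vert_{\Kcal_\Dcal}\big).\]
By Proposition~\ref{thm:discrete}, applied to $(X,\ell_0)$ and to $X_\red$:
\begin{align*}
n_-\big(I\vert_\Vcal\big)&=\iMaslov(X,\ell_0)+(N-1)k+n_-\big(g(a)\vert_P\big),\\
n_-\big(I\vert_{\Vcal_\Dcal}\big)&=\iMaslov(X_\red)+(N-1)k.
\end{align*}
Subtraction proves the theorem.
\end{proof}

\begin{rem}\label{rem:old}
The theorem of \cite{topology} on which \cite{PT} relies can be obtained in the
same way. Keep the hypotheses of Theorem~\ref{thm:main}, but allow $b$ to be
conjugate for $X_\red$. The finite dimensional space
$F=\Vcal+\Vcal_\Dcal\subset\Ecal$ equals $\Vcal\oplus(F\cap\Hcal^0)$, so
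$I\vert_F$ is nondegenerate of index $n_-(I\vert_\Vcal)$. Item~\eqref{itm:3} then
gives the orthogonal decomposition
$\Kcal_\Dcal=(F\cap\Vcal_\Dcal^\perp)\oplus(\Ecal\cap F^\perp)$. The last summand is
positive, since $F^\perp\subset\Vcal^\perp=\Hcal^0$. Applying
Lemma~\ref{thm:linalg} to the subspace $F\cap\Vcal_\Dcal^\perp$ of $F$, we find:
\[n_-\big(I\vert_{\Kcal_\Dcal}\big)-n_+\big(I\vert_{\Vcal_\Dcal}\big)
=n_-\big(I\vert_\Vcal\big)-(N-1)r.\]
Suppose now that $\Dcal$ is maximal negative, that is, $r=k$. Then $\mathfrak B$ is
negative definite, and by the Poincar\'e inequality so is $I_\red$ on
$\Hcal^0_\red$ for large $N$. Hence
$n_+(I\vert_{\Vcal_\Dcal})=n_+(I\vert_{\Scal_\Dcal})$ by item~\eqref{itm:2}, and
Proposition~\ref{thm:discrete} yields:
\[\iMaslov(X,\ell_0)=n_-\big(I\vert_{\Kcal_\Dcal}\big)
-n_+\big(I\vert_{\Scal_\Dcal}\big)-n_-\big(B(a)^{-1}\vert_P\big).\]
\end{rem}

\section{Geodesics in semi-Riemannian Manifolds}\label{sec:geo}

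Let $\gamma:[a,b]\to M$ be a geodesic of a metric $\gfrak$ of index $k$, issuing
orthogonally from a submanifold $\Pcal$ that is nondegenerate at $\gamma(a)$.
Assume that $\gamma(b)$ is not focal to $\Pcal$. In a parallel frame, the Jacobi
equation is a system \eqref{eq:sds} with $A=0$ and with $g$ the matrix of the
metric. The pair $(P,S)$ consists of $T_{\gamma(a)}\Pcal$ and the second
fundamental form of $\Pcal$ in the direction $\gamma'(a)$, and $I$ is the second
variation of the action (see \cite[Section~4]{PT}). Write
$\iMaslov(\gamma,\Pcal)$ for the Maslov index of this system.

Proposition~\ref{thm:discrete} says that, for large $N$, the index of $I$ on the
broken Jacobi fields with $N$ equal pieces is
\[\iMaslov(\gamma,\Pcal)+(N-1)k+n_-\big(\gfrak\vert_{T_{\gamma(a)}\Pcal}\big).\]
Each interior node thus contributes $k$ negative directions. If $\gfrak$ has index
$k$ on a distribution $\Dcal$ along $\gamma$, the nodes contribute the same amount
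for the reduced system, and the two contributions cancel. When $b$ is not conjugate
for $X_\red$, what remains is
\[n_-\big(I\vert_{\Kcal_\Dcal}\big)=\iMaslov(\gamma,\Pcal)-\iMaslov(X_\red)
+n_-\big(\gfrak\vert_{T_{\gamma(a)}\Pcal}\big),\]
the index formula that enters the Morse relations of \cite{PT} for stationary and
G\"odel-type manifolds.

\end{document}
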